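\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Bounded eigenfunctions and flatness]{Uniformly bounded eigenfunctions and flatness: a short proof of the Toth--Zelditch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toth and Zelditch proved that a compact Riemannian manifold is flat if its Laplacian is quantum completely integrable and its normalized eigenfunctions are uniformly bounded. We give a short proof of this theorem and of its version for Schr\"odinger operators. The only spectral asymptotics we use is the local Weyl law for a single operator. Singular levels of the moment map need not be analysed, and flatness is derived directly from the Hodge theorem and the mean ergodic theorem, without the solution of the Hopf conjecture.
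\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$, without boundary, and let $\Delta\ge 0$ be its Laplacian. For an eigenvalue $\lambda$ with eigenspace $V_\lambda$, put
$$
L^\infty(\lambda)=\sup_{\phi\in V_\lambda,\ \|\phi\|_{L^2}=1}\|\phi\|_{L^\infty},
\qquad
\ell^\infty(\lambda)=\inf_{\{\phi_j\}}\ \max_j\|\phi_j\|_{L^\infty},
$$
where the infimum is over orthonormal bases of $V_\lambda$. Both quantities are bounded on a generic flat torus. Toth and Zelditch \cite{TZ1} asked which manifolds share this property, and showed that in the integrable case only flat ones can. They work in two settings.

\begin{itemize}
\item[(L)] {\it Laplacians.} There are commuting classical pseudodifferential operators $P_1,\dots,P_n$ of order one with $\sqrt\Delta=\hat K(P_1,\dots,P_n)$, where $\hat K$ is polyhomogeneous on $\R^n-0$. We call every eigenvalue of $\Delta$ {\it admissible}.

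\item[(S)] {\it Schr\"odinger operators.} There are commuting semiclassical pseudodifferential operators $P_1,\dots,P_n$ with $P_1=\hbar^2\Delta+V$, where $V\in C^\infty(M,\R)$. As in \cite[\S 0]{TZ1}, an {\it energy level} is a regular value $E$ in the range of $|\xi|_g^2+V(x)$. We fix such an $E$, together with $c>0$ and $0<\delta<1$, and call an eigenvalue $\lambda$ of $P_1$ {\it admissible} if $|\lambda-E|\le c\hbar^{1-\delta}$. The notation $V_\lambda$, $L^\infty$, $\ell^\infty$ now refers to $P_1$.
\end{itemize}

In both settings the principal symbols $p_1,\dots,p_n$ are real, and their differentials are independent on a dense open set. They Poisson commute, so they generate an action of $\R^n$ with moment map $\cP=(p_1,\dots,p_n)$. The system has {\it finite complexity} if the number of orbits in $\cP^{-1}(b)$ is bounded independently of $b$.

\begin{theo}[Toth--Zelditch]\label{main}
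Consider a system of type {\rm (L)}, or a system of type {\rm (S)} with finite complexity. Suppose that one of the following holds, uniformly over the admissible eigenvalues (and over small $\hbar$ in case {\rm (S)}):
\begin{itemize}
\item[(a)] $L^\infty(\lambda)=O(1)$;
\item[(b)] $\ell^\infty(\lambda)=O(1)$ and $\dim V_\lambda=O(1)$.
\end{itemize}
Then in case {\rm (L)}, $g$ is flat. In case {\rm (S)}, $E>\max V$ and $(E-V)g$ is flat. If, in case {\rm (S)}, $n\ge2$ and the hypothesis holds at two distinct energy levels, then $g$ is flat and $V$ is constant.
\end{theo}

This is Theorem 0.1 of \cite{TZ1} with fewer hypotheses. There, finite complexity is also assumed in case (L), $\cP$ is assumed proper, and the last assertion uses an interval of energies. The condition $n\geq 2$ is not stated in \cite{TZ1}, but the last assertion is false without it (\S\ref{dimone}).

The proof in \cite{TZ1} uses quantum Birkhoff normal forms and a trace formula for the joint spectrum to find eigenfunctions which put mass on a given regular torus. It follows that the torus {\it projects regularly}, i.e.\ that $\pi:T^*M\to M$ restricts to a local diffeomorphism on it. Singular levels are then excluded by studying how this mass and the period lattices degenerate. Flatness comes from the theorem of Burago and Ivanov \cite{BI} on tori without conjugate points, supplemented in case (S) by theorems of Ma\~n\'e, Knauf and Bialy--Polterovich. A second proof \cite{TZ2} compares modes with quasimodes, again through normal forms. Rates of blow-up are obtained in \cite{TZ3} under a non-degeneracy assumption.

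We keep from \cite{TZ1} the idea that bounded eigenfunctions force the invariant measures on tori to have bounded projected densities, and so force the tori to project regularly. The proof is shortened by two observations. The first is analytic.

\medskip
{\it A polynomial in the $P_k$ maps each eigenspace to itself. Applying the sup norm bound to the image of an eigenfunction, and averaging by the Weyl law, bounds the projected density of an entire regular level of $\cP$.}
\medskip

All components of the level are handled at once, so we never ask where an individual eigenfunction concentrates. The second observation is geometric.

\medskip
{\it On a Riemannian torus, the geodesics of a regularly projecting Lagrangian torus have asymptotic speed at least one when measured by an $L^2$-orthonormal basis of harmonic one-forms. The mean square speed over all geodesics is exactly one.}
\medskip

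The lower bound has a uniform error term, so it extends from a dense set of tori to all geodesics. This is why singular levels can be ignored. Equality then forces the harmonic forms to be parallel.

The comparison of time averages with a Liouville average, followed by a study of the equality case, is taken from the last part of \cite{BI}; see also \cite{CF} and the exposition in \cite[\S7]{G}. Here harmonic forms take the place of the stable norm, its John ellipsoid and the associated Busemann-type functions. Comparing $L^2$ norms of harmonic forms with sup norms of closed forms is familiar in systolic geometry; see e.g.\ \cite{BK}. No result of \cite{TZ1,TZ2,TZ3} or of the papers just named is used below.

\section{Background}

\subsection{Completely integrable systems}\label{cis}

Put $H=|\xi|_g$ and $E=1$ in case (L), and $H=|\xi|_g^2+V$ in case (S). Then $X=\{H=E\}$ is a non-empty compact hypersurface on which $dH\ne0$. Its Liouville measure $dL=dx\,d\xi/dH$ is a smooth positive density.

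In both cases $H=K\circ\cP$ with $K$ smooth near $\cP(X)$: in case (L), $K$ is the leading term of $\hat K$, and in case (S), $K(b)=b_1$. So $X$ is a union of levels of $\cP$, and $\cP$ restricts to a map
$$
F:X\longrightarrow\Sigma:=\{b:\ K(b)=E,\ dK(b)\ne0\}
$$
into a manifold of dimension $n-1$. Since $\ker d\cP\subset\ker dH=TX$, we have $\ker dF=\ker d\cP$. Thus $F$ is a submersion at a point if and only if $\cP$ is, namely when this kernel has dimension $n$.

A {\it regular torus} is a connected component of $F^{-1}(b)=\cP^{-1}(b)$, where $b\in\Sigma$ is a regular value. By the Liouville--Arnold theorem \cite[\S49]{A}, it is an embedded Lagrangian $n$-torus.

\begin{lem}\label{dense}
The union of the regular tori is dense in $X$.
\end{lem}

\begin{proof}
Let $U\subset X$ be open and non-empty. It suffices to find a point of $U$ where $F$ is a submersion. Indeed $F(U)$ then has interior points, so it contains a regular value by Sard's theorem.

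In case (L) such a point exists because the set where $d\cP$ has rank $n$ is dense and conic. In case (S), shrink $U$ so that $F$ has constant rank on it. The fibres of $F|_U$ are then manifolds of dimension $\dim\ker d\cP\ge n$. Each is covered by finitely many orbits, which are smooth images of $\R^n$. So the dimension is $n$.
\end{proof}

\subsection{The local Weyl law}

Let $\{\phi_j\}$ be an orthonormal basis of eigenfunctions of $\Delta$, respectively $\hbar^2\Delta+V$, with eigenvalues $\lambda_j$. We quote two standard formulas, neither of which involves integrability. We write $\sigma_A$ for the principal symbol of $A$.

For the Laplacian and a classical pseudodifferential operator $A$ of order zero,
\begin{equation}\label{weylL}
\lim_{R\to\infty}\frac1{\#\{j:\lambda_j\le R\}}\sum_{\lambda_j\le R}\langle A\phi_j,\phi_j\rangle=\frac1{L(X)}\int_X\sigma_A\,dL ;
\end{equation}
see \cite{CV} or \cite[\S29.1]{H}.

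For $\hbar^2\Delta+V$, let $\chi\in C_0^\infty(\R)$ be a cutoff to a small neighbourhood of the regular value $E$, equal to $1$ near $E$. Let $\rho\ge0$ be a Schwartz function with $\int\rho=1$ whose Fourier transform is supported sufficiently near $0$. For a semiclassical pseudodifferential operator $A$,
\begin{equation}\label{weylS}
\lim_{\hbar\to0}\ (2\pi)^n\hbar^{n-1}\sum_j\chi(\lambda_j)\,\rho\Big(\frac{\lambda_j-E}{\hbar}\Big)\langle A\phi_j,\phi_j\rangle=\int_X\sigma_A\,dL .
\end{equation}
This is the leading term at time zero of the semiclassical trace formula; see \cite{HMR,PU,DS}. The cutoff makes the order of $A$ in $\xi$ irrelevant. The sum has $O(\hbar^{-n})$ non-zero terms, with bounded matrix elements. If $\lambda_j$ is not admissible, then $|\lambda_j-E|/\hbar>c\hbar^{-\delta}$ and the factor $\rho$ is $O(\hbar^\infty)$. So we may discard the inadmissible terms.

In either case, then, there are weights $w_j\ge0$, depending on $R$ or $\hbar$ but not on $A$, and supported on finitely many admissible eigenvalues, such that
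\begin{equation}\label{weyl}
\sum_jw_j\langle A\phi_j,\phi_j\rangle\longrightarrow\int_X\sigma_A\,dL .
\end{equation}

\section{Localization on level sets}

By the Cauchy--Schwarz inequality, $L^\infty(\lambda)\le(\dim V_\lambda)^{1/2}\ell^\infty(\lambda)$, so (b) implies (a). We may therefore assume that
\begin{equation}\label{bound}
|\phi(x)|^2\le C\|\phi\|_{L^2}^2\qquad(x\in M,\ \phi\in V_\lambda,\ \lambda\text{ admissible}).
\end{equation}

\begin{lem}\label{level}
Every regular level $F^{-1}(b)$ carries a smooth positive density $\nu$ such that $\pi_*\nu\le C_b\vol$ for some constant $C_b$.
\end{lem}

\begin{proof}
Put $Q_k=P_k(1+\Delta)^{-1/2}$ in case (L) and $Q_k=P_k$ in case (S). Let $q$ be a real polynomial in $n$ variables and let $Q=q(Q_1,\dots,Q_n)$. Then $Q$ preserves each eigenspace, and $\sigma_Q=q\circ F$ on $X$. Let $\psi\ge0$ be a smooth function on $M$. For admissible $\lambda_j$, the bound \eqref{bound} applied to $Q\phi_j$ gives
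$$
\langle Q^*\psi Q\phi_j,\phi_j\rangle=\int_M\psi\,|Q\phi_j|^2\,d\!\vol\ \le\ C\|\psi\|_{L^1}\langle Q^*Q\phi_j,\phi_j\rangle .
$$
Multiply by $w_j$, sum over $j$, and apply \eqref{weyl} on both sides. With $f=q^2$ we obtain
\begin{equation}\label{key}
\int_X(\psi\circ\pi)\,(f\circ F)\,dL\ \le\ C\|\psi\|_{L^1}\int_Xf\circ F\,dL .
\end{equation}
The constant does not depend on $q$. So \eqref{key} holds for every continuous $f\ge0$ on $\Sigma$, because $\sqrt f$ is a uniform limit of polynomials on the compact set $F(X)$.

Over a neighbourhood of $b$ the map $F$ is a proper submersion, hence locally a product. Let $f$ run through an approximate identity at $b$ in a chart of $\Sigma$. By Fubini's theorem, $(f\circ F)\,dL$ converges weakly to a smooth positive density $\nu$ on $F^{-1}(b)$. In the limit, \eqref{key} reads $\int\psi\,d(\pi_*\nu)\le C_b\int\psi\,d\!\vol$ with $C_b=C\nu(F^{-1}(b))$.
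\end{proof}

\section{Proof of the Theorem}

There are two steps. The first shows that regular tori project regularly. The second is purely geometric, and shows that a dense family of such tori forces flatness.

\subsection{Step 1: projections of regular tori}

\begin{prop}\label{proj}
Under the hypotheses of Theorem \ref{main}, every regular torus $\Lambda$ projects regularly. In particular, $\pi:\Lambda\to M$ is a finite covering.
\end{prop}

\begin{proof}
Let $\nu$ be the density given by Lemma \ref{level} on the level containing $\Lambda$. Suppose that the Jacobian of $\pi|_\Lambda$ vanishes at $z$, and let $B_r\subset\Lambda$ be the closed ball of radius $r$ about $z$ in a chart. The Jacobian is $O(r)$ on $B_r$, so
$$
\nu(B_r)\le(\pi_*\nu)(\pi(B_r))\le C_b\vol(\pi(B_r))=O(r^{n+1}).
$$
This is impossible for a positive density in dimension $n$. Finally, a local diffeomorphism between compact connected manifolds is a finite covering.
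\end{proof}

\subsection{Step 2: flatness}

We first need an elementary fact, for which \cite{TZ1} refers to Lalonde and Sikorav \cite{LS}.

\begin{lem}\label{graph}
Let $M$ be a torus and let $\Lambda\subset T^*M$ be an embedded Lagrangian torus which projects regularly. Then $\Lambda$ is the graph of a closed one-form.
\end{lem}

\begin{proof}
The map $\pi:\Lambda\to M$ is a finite covering of tori. So it is a normal covering, and it induces an isomorphism on $H^1(\,\cdot\,;\R)$. The canonical one-form, $\alpha_z=z\circ d\pi_z$, is closed on $\Lambda$. Hence on $\Lambda$ we have $\alpha=\pi^*\omega+du$, with $\omega$ a closed form on $M$ and $u\in C^\infty(\Lambda)$.

Let $\tau$ be a deck transformation and let $z$ be a maximum point of $u\circ\tau-u$. Then
$$
0=(\tau^*\alpha-\alpha)_z=(\tau(z)-z)\circ d\pi_z ,
$$
where $\tau(z)$ and $z$ are covectors at the same point of $M$. Since $d\pi_z$ maps $T_z\Lambda$ onto $T_{\pi(z)}M$, we get $\tau(z)=z$, and so $\tau$ is the identity. Thus the covering has one sheet, and $\Lambda$ is the graph of $\omega+du$.
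\end{proof}

\begin{prop}\label{flat}
Let $(M,g)$ be compact and connected. Suppose that a dense subset of the unit cosphere bundle $S^*M$ is a union of embedded Lagrangian tori which project regularly. Then $g$ is flat.
\end{prop}

\begin{proof}
Any one of the tori gives a finite covering $N\to M$ with $N$ a torus. Lift $g$ to $N$. The induced map $T^*N\to T^*M$ is a finite symplectic covering, and the components of the preimages of the given tori satisfy the hypothesis on $N$. So we may assume that $M$ is a torus.

By the Hodge theorem, the harmonic one-forms on $M$ form a space of dimension $n$. Choose a basis $\omega_1,\dots,\omega_n$ which is $L^2$-orthonormal for the probability measure $d\!\vol/\vol(M)$. Let $G^t$ be the geodesic flow, and define $W,W_T:S^*M\to\R^n$ by
$$
W(x,\xi)=\big(\langle\omega_i(x),\xi\rangle_g\big)_{i=1}^n,\qquad W_T=\frac1T\int_0^TW\circ G^t\,dt .
$$
The mean of $\langle\omega_i(x),\xi\rangle_g^2$ over the unit sphere $S^*_xM$ is $|\omega_i(x)|^2/n$. So for the Liouville probability measure $\mu$ on $S^*M$,
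\begin{equation}\label{norm}
\|W\|_{L^2(\mu)}=1 .
\end{equation}

Let $\Lambda$ be one of the tori. By Lemma \ref{graph} and the Hodge theorem, it is the graph of a form
$$
\eta=\sum_ia_i\omega_i+du,\qquad|\eta|\equiv1,
$$
with $a\in\R^n$ and $u\in C^\infty(M)$. Exact forms are $L^2$-orthogonal to harmonic ones, so $|a|\le1$. Hence $|du|\le1+\sum_i\|\omega_i\|_{L^\infty}$, and $\max u-\min u\le D$ for a constant $D$ {\it independent of $\Lambda$}.

A compact Lagrangian submanifold contained in $S^*M$ is invariant under $G^t$. So for $z\in\Lambda$, the velocity of the geodesic $\gamma(t)=\pi(G^tz)$ is the vector dual to $\eta$, and
$$
T=\int_0^T\eta(\dot\gamma)\,dt=T\,a\cdot W_T(z)+u(\gamma(T))-u(\gamma(0))\le T\,|W_T(z)|+D .
$$
Since $W_T$ is continuous and the tori are dense, it follows that
\begin{equation}\label{speed}
|W_T|\ge1-D/T\quad\text{everywhere on }S^*M .
\end{equation}

By von Neumann's mean ergodic theorem, $W_T$ converges in $L^2(\mu)$, as $T\to\infty$, to the orthogonal projection $\overline W$ of $W$ onto the $G^t$-invariant functions. By \eqref{speed} and \eqref{norm}, $\|\overline W\|\ge1=\|W\|$. Therefore $W=\overline W$, and by continuity $W$ is constant on every orbit. Thus, along every unit speed geodesic,
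$$
0=\frac d{dt}\,\omega_i(\dot\gamma)=(\nabla\omega_i)(\dot\gamma,\dot\gamma).
$$
The tensor $\nabla\omega_i$ is symmetric because $\omega_i$ is closed, so $\nabla\omega_i=0$. The inner products $\langle\omega_i,\omega_k\rangle_g$ are then constant, hence equal to $\delta_{ik}$. So $M$ has a parallel orthonormal coframe, and $g$ is flat.
\end{proof}

\subsection{Completion of the proof for Laplacians}

In case (L), $X=S^*M$. The regular tori are dense by Lemma \ref{dense} and project regularly by Proposition \ref{proj}. By Proposition \ref{flat}, $g$ is flat. \qed

\subsection{Completion of the proof for Schr\"odinger operators}

By Lemma \ref{dense} there is a regular torus in $X$, and by Proposition \ref{proj} it projects onto $M$. Hence $V\le E$ everywhere. If $V(x)=E$, then $x$ is a maximum point of $V$, so $(x,0)\in X$ is a critical point of $H$. This is excluded, and so $E>\max V$.

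Now $X=\{|\xi|_g^2=E-V\}$ is the unit cosphere bundle of the Jacobi metric $(E-V)g$. Lemma \ref{dense} and Propositions \ref{proj} and \ref{flat} show that this metric is flat.

Finally, let $n\ge2$ and suppose that the hypothesis holds at $E_1\ne E_2$. The metrics $g_i=(E_i-V)g$ are both flat, and
$$
g_2=e^{2v}g_1,\qquad e^{2v}=1+\frac{E_2-E_1}{E_1-V}.
$$
The formula for scalar curvature under a conformal change gives $2\Delta_{g_1}v=(n-2)|dv|_{g_1}^2\ge0$. Since $\Delta_{g_1}v$ has integral zero, it vanishes, and $v$ is constant. So $V$ is constant and $g$ is flat. \qed

\section{Remarks and problems}

\subsection{Dimension one}\label{dimone}

The last assertion of Theorem \ref{main} fails for $n=1$. Take $M=\R/2\pi\Z$ and $V=\cos x$; the moment map is proper and has finite complexity. Let $\phi$ be a normalized eigenfunction whose eigenvalue $\lambda$ lies in a fixed compact subset of $(1,\infty)$, and put $Y=\hbar^2|\phi'|^2+(\lambda-V)|\phi|^2$. Then
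$$
|Y'|=|V'|\,|\phi|^2\le\frac{Y}{\lambda-1},\qquad\int_M Y=2\int_M(\lambda-V)|\phi|^2\le2(\lambda+1).
$$
By Gronwall's inequality $Y$, and hence $\phi$, is bounded independently of $\hbar$. So (a) holds at every $E>1$, although $V$ is not constant.

\subsection{Multiplicities and integrability}

The bound \eqref{bound} was applied only to the functions $Q\phi_j$. If $\phi_j$ is a joint eigenfunction of the $P_k$, then $Q\phi_j$ is a multiple of $\phi_j$. So the theorem also holds, with no restriction on multiplicities, if there is one uniformly bounded orthonormal basis of {\it joint} eigenfunctions.

The argument does not cover an arbitrary bounded eigenbasis when the multiplicities are unbounded. It also needs the commuting operators $P_k$, so it does not address the conjecture in \cite[\S4]{TZ1} that classical integrability is enough.

\end{document}
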